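\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}

\begin{center}
{\bf \Large Gravitational Collapse Without Singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{0.2cm}
\begin{abstract}
{\small We solve the Cauchy problem for a limiting curvature deformation of the
CGHS model coupled to massless scalar fields. The matter may have any strength
and profile, and may move in both directions. The solution is unique, globally
hyperbolic and causally geodesically complete. It is exactly CGHS outside the
trapped regions, and obeys $0\le R\le\Lambda$, where $\Lambda$ is a constant of
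the model. We also show that no second order theory of the metric and a single
dilaton that goes over into CGHS can bound the curvature of all its solutions.}
\end{abstract}
\vspace*{0.1cm}

General relativity predicts its own breakdown inside black holes. A better
theory is expected to replace the singularity by a region of large but finite
curvature. Markov \cite{markov} made this a definite requirement: there should
be a maximal curvature, fixed by the theory and the same for all its solutions.
In four dimensions one can rarely test such a proposal on more than a few
special solutions. Two dimensions offer a better chance. The dilaton gravity of
Callan, Giddings, Harvey and Strominger (CGHS) \cite{cghs} describes, in closed
form, the collapse of any distribution of massless matter to a black hole with
a singularity. One would like to deform this model so that the singularity
disappears for every such distribution, while the equations remain solvable.
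Finite curvature is not enough for this. The spacetime must also be
geodesically complete, and it should have no Cauchy horizon at which
predictions stop.

Non-singular black holes in two dimensions go back to \cite{bo,tmb}.
Bogojevi\'c and Stojkovi\'c \cite{bs} found an integrable deformation of CGHS
whose static vacuum solution has finite curvature. Further regular models are
given in \cite{fit,chz,yz}, and collapse and evaporation have been studied
numerically in \cite{bfk}. Kunstatter, Maeda and Taves \cite{kmt} pointed out
that in conventional models the maximal curvature grows with the mass, and cured
this by a more general dependence on the dilaton gradient. Matter remains an
obstacle. In quasi-topological gravity minimally coupled matter spoils Markov's
bound \cite{bhmv}, and the regularity results of \cite{bhmv,ccv} concern static,
homogeneous or perturbative sources.

The work closest to ours is that of Frolov and Zelnikov \cite{fz}, who imposed
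$R\le\Lambda$ on CGHS with a Lagrange multiplier. They found an eternal black
hole with a de Sitter core, examined whether it can leave the regime
$R=\Lambda$, and discussed Vaidya type generalizations. The constraint and the
gluing to de Sitter space are their ideas. A constraint, however, does not by
itself guarantee that general data can be evolved, that the evolution is unique,
or that the result is complete. In this paper we prove all three for a version
of their model coupled to scalar fields, with no symmetry or smallness
assumption. Before doing so we show that a conventional deformation cannot
satisfy Markov's requirement.

Our signature is $(-,+)$. Matter consists of $N\ge1$ fields $f_i$ with
Lagrangian $-\frac12\sum(\nabla f_i)^2$, and we write
$T_{\mu\nu}=\frac12\sum[\nabla_\mu f_i\nabla_\nu f_i-\frac12g_{\mu\nu}(\nabla f_i)^2]$.
The general covariant action for a metric and one dilaton $X$ with second order
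field equations is the two dimensional Horndeski action. Its metric equation
has the form \cite{cr}
\be
\label{horndeski}
\beta\,\nabla_\mu\nabla_\nu X-\left(\tfrac12\alpha+\beta\,\Box X\right)g_{\mu\nu}
+\gamma\,\nabla_\mu X\nabla_\nu X=T_{\mu\nu}\ ,
\ee
where $\alpha$ and $\beta$ are functions of $X$ and $Y=(\nabla X)^2$, and
$\gamma=\partial_Y\alpha-\partial_X\beta$. Wherever $\nabla X\ne0$ the dilaton
equation follows from (\ref{horndeski}) by the Bianchi identity. The usual
Lagrangians $XR+U(X)Y+W(X)$ have $\beta=-1$, $\alpha=W+UY$ and $\gamma=U$. For
CGHS $U=1/X$ and $W=4\lambda^2X$, and the vacuum has $Y=4\lambda^2X^2$. We take
$\alpha$ and $\beta$ to be smooth for all large $X$ and all $Y$. We say that a
theory goes over into CGHS if $\beta\to-1$ and $X\gamma\to1$ as $X\to\infty$
along $Y=4\lambda^2X^2$. Our first result is that {\it in no such theory is
$|R|$ bounded by one constant for all local solutions.}

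To see this take $ds^2=-h(X)\,dt^2+dX^2/Y(X)$ with $hY>0$, and let $f_1=kt$ be
the only matter field. In terms of $p=k^2/4h$ and $\kappa=Yh'/2h$, equation
(\ref{horndeski}) reads
\be
\label{ode}
Y'=\frac{2p-\alpha}{\beta}\ ,\qquad
\kappa=\frac{2\gamma Y-\alpha-2p}{2\beta}\ .
\ee
These ordinary differential equations have a local solution through any point
$(X,Y)$ with $\beta Y\ne0$, and with any $p$ of the same sign as $Y$. The
curvature is $R=-2[\kappa'+\kappa(\kappa-Y'/2)/Y]$, and $p'=-2p\kappa/Y$.
Regarding $\kappa$ as the function of $X$, $Y$ and $p$ given in (\ref{ode}), we
find
\be
\label{R horndeski}
-\tfrac12R=\partial_X\kappa+\frac{2p-\alpha}{\beta}\,\partial_Y\kappa
+\frac{\gamma\kappa}{\beta}\ .
\ee
This is a polynomial in $p$, so if it is bounded it cannot depend on $p$. The
coefficient of $p^2$ is $2\partial_Y\beta/\beta^3$. Hence, for large $X$,
$\beta$ is a non-vanishing function of $X$ alone. The coefficient of $p$ is then
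$2Y\partial_Y\gamma/\beta^2$, so $\gamma$ too depends only on $X$. What remains
of (\ref{R horndeski}) is linear in $Y$, with slope
$\frac12\beta\,[(\gamma-\beta')/\beta^2]'$. The slope must vanish as well, and so
\be
\beta'=\gamma-c\beta^2
\ee
for some constant $c$. If $\beta\to-1$ and $X\gamma\to1$ then $\beta'\to-c$,
which forces $c=0$. But then $\beta'\sim1/X$ and $\beta$ diverges, a
contradiction.

The models of \cite{bs} belong to this class. For them (\ref{R horndeski})
gives $R$ as a function of $X$ plus $U'(X)Y$. At fixed $X$, $Y$ is linear in the
integration constant that labels the vacuum solutions. The maximal curvature
computed in \cite{bs} therefore refers to one value of the mass only.

We must thus allow one more field. Writing the CGHS dilaton as
$\psi=e^{-\varphi}$, we choose
\be
\label{action}
S=\int d^2x\sqrt{-g}\left[\psi^2R+4(\nabla\psi)^2+4\lambda^2\psi^2
+\chi R+\Lambda|\chi|-\tfrac12\sum_i(\nabla f_i)^2\right]\ ,
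\ee
with $\Lambda>4\lambda^2>0$. As usual for inequality constraints, the derivative
of $|\chi|$ at $\chi=0$ may take any value in $[-1,1]$. Variation of $\chi$ then
gives
\be
\label{constraint}
|R|\le\Lambda\ ,\qquad \chi R+\Lambda|\chi|=0\ .
\ee
For $\chi\le0$ this is the model of \cite{fz} with matter added. The absolute
value supplies a lower bound on $R$ and ties the sign of $\chi$ to that of $R$.
This will give us uniqueness without having to postulate matching conditions.

In conformal gauge $ds^2=-e^{2\rho}du\,dv$. Subscripts will denote partial
derivatives, except on $T$. The matter fields obey $(f_i)_{uv}=0$, so that
$T_{vv}(v)\ge0$ and $T_{uu}(u)\ge0$. With $\Phi=\psi^2+\chi$ the other equations
are
\begin{align}
\rho_{uv}&=\tfrac18e^{2\rho}R\ ,\label{rho}\\
\psi_{uv}&=-\tfrac1{16}e^{2\rho}(4\lambda^2+R)\psi\ ,\label{psi}\\
\Phi_{uv}&=-\tfrac14e^{2\rho}(4\lambda^2\psi^2+\Lambda|\chi|)\ ,\label{Phi}\\
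\Phi_{vv}-2\rho_v\Phi_v&=4\psi_v^2-T_{vv}\ ,\label{null}
\end{align}
and (\ref{null}) with $v$ replaced by $u$. Let us introduce
\be
\label{Q}
Q=4\lambda^2-4(\nabla\varphi)^2=4\lambda^2+16e^{-2\rho}\varphi_u\varphi_v\ .
\ee
Equations (\ref{psi}) and (\ref{Phi}) are then equivalent to
\begin{align}
\varphi_{uv}&=\tfrac1{16}e^{2\rho}(R+Q)\ ,\label{varphi}\\
\chi_{uv}&=\tfrac18e^{2\rho}\left[\psi^2(R-Q)-2\Lambda|\chi|\right]\ .\label{chi}
\end{align}
We use (\ref{varphi}) only where $\psi>0$. The product $\psi^2Q$ is regular at
$\psi=0$, so (\ref{chi}) holds everywhere. In a region where $\chi=0$ we have
$R=Q$, and we recover the CGHS equations.

We can now state the main result. Take any smooth CGHS initial data on a line
$\cC$. These consist of the arc length $s$, the extrinsic curvature $K$, and the
values and normal derivatives of $\psi>0$ and $f_i$, subject to the CGHS
constraints. Let $\chi$ and its normal derivative vanish on $\cC$. We assume
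that
\begin{itemize}
\item[(i)] $\cC$ is complete, i.e. $s$ runs over the whole real line;
\item[(ii)] $\theta(s)=\int_0^sK\,ds'$ is bounded;
\item[(iii)] the initial curvature is below the limit, $Q<\Lambda$ on $\cC$.
\end{itemize}
Condition (ii) is a weak form of asymptotic flatness, which excludes
hyperboloidal slices. Condition (iii) is automatic if $\nabla\varphi$ is nowhere
timelike on $\cC$.

{\it Such data evolve to a spacetime $\cM$, with Cauchy line $\cC$ and with
$C^2$, piecewise smooth fields, in which $0\le R\le\Lambda$. The solution is
that of CGHS except in at most two de Sitter cores, one to the future and one to
the past of $\cC$. Each core begins on a spacelike curve inside a trapped
(respectively anti-trapped) region. All timelike and null geodesics of $\cM$ are
complete in both directions, and so are all inextendible timelike curves of
bounded acceleration. Any development of the same data whose fields have locally
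Lipschitz first derivatives is a part of $\cM$.}

We begin with the CGHS part of the solution. Draw $\cC$ in the $(u,v)$ plane as
the curve $dv/ds=e^{\theta}$, $du/ds=-e^{-\theta}$. By (i) and (ii) it meets
every line of constant $u$ or $v$ exactly once. We label null rays by the points
at which they cross $\cC$. Any development is then an open subset of the plane
that contains, along with each point $q$, the closed triangle $\Delta(q)$ cut
out by $\cC$ and the two null lines through $q$. Our curve already has arc
length $s$ and extrinsic curvature $K$ in the flat metric $-du\,dv$, so
\be
\label{gauge}
\rho=\rho_u=\rho_v=0\quad\hbox{on }\cC\ .
\ee
The assumptions are invariant under time reversal. From now on we work in the
half plane to the future of $\cC$.

For $R=Q$ equations (\ref{rho}) and (\ref{varphi}) show that $\rho-\varphi$ is a
free field. It is determined on the whole plane by its data, and defines null
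coordinates $x^+(v)$, $x^-(u)$ through $dx^+dx^-=e^{2(\rho-\varphi)}du\,dv$.
With $X=\psi^2$ one gets the familiar solution \cite{cghs}
\be
\label{cghs}
ds^2=-\frac{dx^+dx^-}{X}\ ,\qquad X_{+-}=-\lambda^2\ ,\qquad
X_{\pm\pm}=-T_{\pm\pm}\ .
\ee
The last two equations define $X$ as a smooth function on the whole plane, also
beyond the CGHS singularity $X=0$. In what follows $X$ always means this
function. The curvature of (\ref{cghs}) is $Q=4m/X$, where the local mass
satisfies
\be
\label{mass}
m=\lambda^2X+X_+X_-\ ,\qquad m_\pm=-T_{\pm\pm}X_\mp\ .
\ee
The limit $Q=\Lambda$ is reached at the zeros of
\be
\label{Z}
Z=\Lambda X-4m=(\Lambda-4\lambda^2)X-4X_+X_-\ ,\qquad
Z_\pm=\Lambda X_\pm+4T_{\pm\pm}X_\mp\ .
\ee

Let us locate these zeros. On $\cC$ we have $X>0$ and $Z>0$. By (\ref{cghs}),
neither $X_+$ nor $X_-$ can increase towards the future. If $X_+(q)\ge0$ then
$X_+\ge0$ throughout $\Delta(q)$, and integrating from $\cC$ gives $X(q)>0$. The
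same holds for $X_-$. There are now three cases. If both $X_\pm(q)\ge0$, then
$Z_\pm\ge0$ in $\Delta(q)$, and so $Z(q)>0$. If only one of them is
non-negative, then $X_+X_-\le0$ and $X>0$ at $q$, and again $Z(q)>0$. In the
remaining case $q$ is trapped, $X_\pm(q)<0$. Its whole future is then trapped,
and $Z_\pm<0$ there.

It follows that $\cF=\{Z\le0\}$ consists of trapped points and contains the
future of each of them. Its boundary $\Sigma=\{Z=0\}$, if not empty, is a single
smooth spacelike curve. For $q\in\cF$ the set
$\Delta_\Sigma(q)=\Delta(q)\cap\cF$ is a compact triangle with its base on
$\Sigma$. Moreover $X>0$ on $\Sigma$ and on $\cU=\{Z>0\}$. We have just seen
this for points that are not trapped, and for trapped points it follows from
$(\Lambda-4\lambda^2)X\ge4X_+X_->0$. The metric (\ref{cghs}) is therefore
regular on $\cU\cup\Sigma$.

Next we show that $m\ge0$ on $\cU$. This is a form of the positive energy
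theorem for CGHS \cite{ps,hay}, and the version we need has a short proof.
Wherever $m<0$ and $X>0$ we have $X_+X_-<0$. Suppose that $m(q)<0$ and, say,
$X_+>0>X_-$ at $q$. Move from $q$ back to $\cC$ at fixed $x^-$, and then along
$\cC$ in the direction $dx^+<0<dx^-$. By (\ref{mass}), $m$ does not increase on
this path as long as the signs of $X_\pm$ are kept. As long as $m<0$ these signs
cannot change. Thus $m\le m(q)$ on a half line of $\cC$, on which
\be
-dX=X_+|dx^+|+|X_-||dx^-|\ge2\sqrt{(\lambda^2X-m)X}\,|ds|
\ge2\sqrt{|m(q)|X}\,|ds|\ .
\ee
Then $\sqrt X$ reaches zero at a finite distance, contrary to (i). We conclude
that (\ref{cghs}), with $\chi=0$, solves all our equations on $\cU$, and has
$0\le R<\Lambda$ there.

We now continue the solution past $\Sigma$. To do this we set $R=\Lambda$,
replace $|\chi|$ by $-\chi$, and check afterwards that $\chi$ is negative. Write
the metric as $ds^2=-dx^+dx^-/w^2$ and put $\sigma=-\ln w$. Equations
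(\ref{rho})--(\ref{chi}) hold in the coordinates $x^\pm$ with $\sigma$ in place
of $\rho$. The first of them becomes
\be
\label{liouville}
w_+w_--w\,w_{+-}=\Lambda/8\ .
\ee
Each of $x^\pm$ is a coordinate along $\Sigma$, so we may define
\be
t_\pm(x^\pm)=\left.\frac{(\sqrt X)_{\pm\pm}}{\sqrt X}\right|_\Sigma
=-\left.\left(\frac{T_{\pm\pm}}{2X}+\frac{X_\pm^2}{4X^2}\right)\right|_\Sigma\ .
\ee
As in the classical solution of the Liouville equation, we take $w$ to satisfy
$w_{++}=t_+w$ and $w_{--}=t_-w$. Thus
\be
\label{w}
w=A_1(x^+)B_1(x^-)+A_2(x^+)B_2(x^-)\ ,\qquad A_j''=t_+A_j\ ,\quad B_j''=t_-B_j\ ,
\ee
which is smooth on all of $\cF$. Such a $w$ is fixed by the values of
$(w,w_+,w_-,w_{+-})$ at one point. We choose them equal to those of $\sqrt X$ at
one point of $\Sigma$. The left hand side of (\ref{liouville}) equals
$(A_1'A_2-A_1A_2')(B_1B_2'-B_2B_1')$, a constant. It is $\Lambda/8$ at the
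chosen point, so (\ref{liouville}) holds everywhere.

The two metrics in fact match along all of $\Sigma$. On this curve the four
quantities above obey the linear system
\be
\label{system}
\begin{aligned}
dw&=w_+dx^++w_-dx^-\ ,& dw_+&=t_+w\,dx^++w_{+-}dx^-\ ,\\
dw_-&=w_{+-}dx^++t_-w\,dx^-\ ,& dw_{+-}&=t_+w_-dx^++t_-w_+dx^-\ .
\end{aligned}
\ee
The function $\sqrt X$ obeys the first three equations by the definition of
$t_\pm$. It also satisfies (\ref{liouville}) on $\Sigma$, and differentiating
that relation along $\Sigma$ gives the fourth. Hence $w$ and $\sqrt X$ agree on
$\Sigma$ together with their first and second derivatives. We define the core
$\cD$, and the future half of spacetime, by
\be
\cD=\{q\in\cF:\ w>0\hbox{ on }\Delta_\Sigma(q)\}\ ,\qquad \cM^+=\cU\cup\cD\ .
\ee
The set $\cM^+$ is open in the half plane and contains the triangle $\Delta(q)$
of each of its points. Therefore $\cC$ is a Cauchy line.

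In the core (\ref{psi}) is a linear equation for $\psi$, and (\ref{chi}) is then
a linear equation for $\chi$. We give them the CGHS values and first derivatives
on $\Sigma$. Their solutions are smooth throughout $\cD$. They are even given by
quadratures, since the Riemann function in de Sitter space is
$P_\nu(\cosh H\tau)$, where $H^2=\Lambda/2$ and $\tau$ is the proper time
between the two points. Here $\nu=-\frac12+i(\frac14+2\lambda^2/\Lambda)^{1/2}$
for $\psi$, and $\nu=1$ for $\chi$.

On $\Sigma$ we have $R=Q=\Lambda$ from both sides, so the mixed second
derivatives of $\psi$ and $\chi$ are continuous. Differentiating the first
derivatives along $\Sigma$ shows that the other second derivatives are
continuous too. In particular (\ref{null}) holds on the core side of $\Sigma$.
It then holds in all of $\cD$, because
\be
\begin{aligned}
&\partial_-\left(\Phi_{++}-2\sigma_+\Phi_+-4\psi_+^2+T_{++}\right)\\
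&\qquad=e^{2\sigma}\left[-\tfrac14(4\lambda^2\psi^2-\Lambda\chi)_+
-\tfrac14\Lambda\Phi_++\tfrac12(4\lambda^2+\Lambda)\psi\psi_+\right]=0\ ,
\end{aligned}
\ee
and similarly with $+$ and $-$ exchanged.

It remains to check that $\chi<0$ in $\cD\setminus\Sigma$. This is the main
step. Were $\chi$ to change sign, our fields would cease to solve
(\ref{constraint}). The difficulty is that $\psi$ is now a massive field which
oscillates, so that the source in (\ref{chi}) has no definite sign. We first
treat the region $\cD_0$ of those $q\in\cD$ for which $\psi>0$ on
$\Delta_\Sigma(q)$. There we introduce
\be
E=\varphi_{++}-2\sigma_+\varphi_++\varphi_+^2\ .
\ee
Differentiating (\ref{Q}) and using
$\varphi_{+-}=\frac1{16}e^{2\sigma}(Q+\Lambda)$ we get
\be
\label{Q+}
Q_+=16e^{-2\sigma}\varphi_-E+(\Lambda+4\lambda^2)\varphi_+\ .
\ee
From this and $\sigma_{+-}=\frac18\Lambda e^{2\sigma}$ it follows that
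\be
\label{E-}
\begin{aligned}
E_-&=\tfrac1{16}e^{2\sigma}\left[Q_+-4\Lambda\varphi_++2(Q+\Lambda)\varphi_+\right]\\
&=\varphi_-E+\tfrac1{16}e^{2\sigma}(2Q-\Lambda+4\lambda^2)\,\varphi_+\ .
\end{aligned}
\ee
On $\Sigma$, by (\ref{cghs}),
\be
Q=\Lambda\ ,\qquad\varphi_\pm=-\frac{X_\pm}{2X}>0\ ,\qquad
E=\frac{T_{++}}{2X}+\varphi_+^2>0\ .
\ee
Suppose that $Q\ge\Lambda/2$ on some triangle $\Delta_\Sigma(q)\subset\cD_0$.
Then $\varphi_{+-}>0$, and hence $\varphi_\pm>0$ on it. The last term of
(\ref{E-}) is positive, so $E>0$. Finally (\ref{Q+}) gives $Q_+>0$, and so
$Q>\Lambda$ on the triangle except at its base. Thus $Q$ can never come down to
$\Lambda/2$ at a first point, and $Q>\Lambda$ on all of
$\cD_0\setminus\Sigma$. (Here and below a first point is one that minimizes
$x^++x^-$ within a fixed triangle.)

Integrating (\ref{chi}) with vanishing data on $\Sigma$ we have, for all
$q\in\cD$,
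\be
\label{volterra}
-\chi(q)=\tfrac18\int_{\Delta_\Sigma(q)}dx^+dx^-\,e^{2\sigma}
\left[\psi^2(Q-\Lambda)+2\Lambda(-\chi)\right]\ .
\ee
In $\cD_0$ this is a Volterra equation with positive kernel and source. Its
convergent iteration shows that $\chi<0$ on $\cD_0\setminus\Sigma$. It also
follows that $\chi_{+-}\le0$, and so $\chi_\pm\le0$, on $\cD_0$.

To get beyond the zeros of $\psi$ we use $\Phi$. Suppose that $\chi\ge0$
somewhere in $\cD\setminus\Sigma$. Since $\cD_0$ contains a neighborhood of
$\Sigma$ in $\cD$, there is a first such point $q$. Then $\chi(q)=0$ and
$\chi\le0$ on $\Delta_\Sigma(q)$, so (\ref{Phi}) gives $\Phi_{+-}\le0$ there. On
$\Sigma$ we have $\Phi_\pm=X_\pm<0$, and therefore $\Phi_\pm<0$ on the whole
triangle. But $\Phi(q)=\psi^2(q)\ge0$. At every other point of the triangle we
thus have $\Phi>0$ and $\psi^2=\Phi-\chi>0$. All these points belong to $\cD_0$,
so the integrand of (\ref{volterra}) is positive in the interior of the
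triangle. This gives $\chi(q)<0$, a contradiction. We have shown that our fields
solve the full equations on $\cM^+$, with $0\le R\le\Lambda$.

We turn to completeness. Since $R\ge0$, equations (\ref{rho}) and (\ref{gauge})
give $\rho_u\ge0$ and $\rho_v\ge0$ on $\cM^+$. A future directed timelike curve
with proper acceleration $a(\tau)$ satisfies
\be
\ddot v=-2\rho_v\dot v^2+a\dot v\ ,\qquad\ddot u=-2\rho_u\dot u^2-a\dot u\ .
\ee
Affinely parametrized null geodesics obey the same equations with $a=0$. If $a$
is bounded, $\dot u$ and $\dot v$ stay bounded on any finite interval of the
parameter. An incomplete curve would therefore converge to a finite point $q$ of
the plane. This point lies outside $\cM^+$, and hence in $\cF\setminus\cD$.

At such a point $w(q)=0$. Indeed, $\sigma_\pm>0$ on $\Sigma$ and
$\sigma_{+-}>0$, so $w$ decreases towards the future in $\cD$. Taking the limit
along the curve we get $w\ge w(q)\ge0$ on $\Delta_\Sigma(q)$, and $w(q)>0$ would
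put $q$ in $\cD$. Now choose the basis in (\ref{w}) so that $A_1=0$ at $q$. The
Wronskians do not vanish, so there $B_2=0$ and $A_2B_1\ne0$. Near $q$ we may use
$y^+=A_1/A_2$ and $y^-=B_2/B_1$ as coordinates, and
\be
ds^2=-\frac8\Lambda\,\frac{dy^+dy^-}{(y^++y^-)^2}=-dt^2+e^{2Ht}d\xi^2\ ,
\ee
where $e^{-Ht}=|y^++y^-|$ and $H\xi=y^+-y^-$. The curve reaches $q$ only as
$t\to\infty$. For a null geodesic $\dot t\propto e^{-Ht}$. For a timelike curve
$\dot t=\cosh\vartheta$, where the rapidity obeys
$\dot\vartheta=\pm a-H\sinh\vartheta$ and so stays bounded on finite intervals.
In neither case can $t$ diverge at a finite value of the parameter. This proves
future completeness, and past completeness follows by time reversal. A causally
complete spacetime cannot be extended, so $\cM$ has no Cauchy horizon.

Finally we prove uniqueness. Mark the solution just constructed with a bar, and
consider a second one with the same data. We assume that its first derivatives
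are locally Lipschitz and that it obeys the equations almost everywhere. The
$f_i$ obviously coincide. It is enough to show that two solutions which agree to
first order on the spacelike base of a small triangle agree inside it. We apply
this first in $\cU$, and then in $\cD$. Near a point of $\cD\setminus\Sigma$ at
which they agree both solutions have $\chi<0$ and $R=\Lambda$. They then solve
the same smooth system of wave equations, and there is nothing more to prove.

This leaves small triangles in $\cU$, and those in $\cD_0$ next to $\Sigma$. On
them $\psi>0$ for both solutions, and we can use as variables
$\omega=\rho-2\varphi$, $\Phi$ and $\chi$. Since
$\omega_{uv}=-\frac18e^{2\rho}Q$, the curvature appears only in the equation for
$\chi$. Apart from $R$, which is bounded, all the right hand sides are Lipschitz
functions of these variables and their first derivatives. The difference
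$\delta=(\omega-\bar\omega,\Phi-\bar\Phi,\chi-\bar\chi)$ therefore satisfies
\be
\label{difference}
\delta_{uv}=\left(0,\,0,\,G\,(R-\bar R)\right)
+O\left(|\delta|+|\delta_u|+|\delta_v|\right)\ ,\qquad
G=\tfrac18e^{2\bar\rho}\bar\psi^2>0\ .
\ee
Put $D=\partial_u+\partial_v$ and $V=\Lambda|\chi|+\bar R\chi\ge0$. By
(\ref{constraint}), $R\,D\chi=-\Lambda D|\chi|$ almost everywhere, since
$D\chi=0$ almost everywhere on the set $\chi=0$. Hence
\be
\label{identity}
(R-\bar R)\,D(\chi-\bar\chi)=-DV+\chi\,D\bar R-(R-\bar R)\,D\bar\chi\ .
\ee
In $\cU$ we have $\bar\chi=0$ and $|\chi|\le V/(\Lambda-\bar R)$. In $\cD_0$ we
have $D\bar R=0$, $R-\bar R\le0$ and $D\bar\chi\le0$. In both cases
(\ref{identity}) is at most $-DV+CV$, with $C$ a constant on the triangle.
Taking the scalar product of (\ref{difference}) with $D\delta$ we obtain
\be
\begin{gathered}
\partial_uJ_1+\partial_vJ_2\le C'(J_1+J_2)\ ,\\
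J_1=\tfrac12|\delta_v|^2+|\delta|^2+GV\ ,\qquad
J_2=\tfrac12|\delta_u|^2+|\delta|^2+GV\ .
\end{gathered}
\ee
Both $J_1$ and $J_2$ are non-negative and vanish on the base. Integrating over
the part of the triangle below a line $u+v=\hbox{const}$, and using Gronwall's
inequality, gives $\delta=0$. The second solution cannot extend beyond $\cM^+$,
since $\rho$ diverges where $w=0$. This completes the proof.

The standard example is collapse in the linear dilaton vacuum. Let $T_{--}=0$,
and let $T_{++}$ be any pulse of compact support in $x^+>0$. Then
\be
X=-\lambda^2x^+x^--\int_0^{x^+}\!P(y)\,dy\ ,\qquad
P(x^+)=\int_0^{x^+}\!T_{++}(y)\,dy\ .
\ee
Take $\cC$ to be the ray $x^-=-Lx^+$, $x^+>0$. On it
$m=\lambda^2\int_0^{x^+}yT_{++}\,dy$ and $|K|\,ds=P\,dx^+/2X$. For large $L$ we
have $X>0$ on $\cC$, and (i)--(iii) hold. Behind a non-zero pulse $X$ becomes
negative as $x^-\to0$, so $\Sigma$ is not empty. Every such pulse, however weak
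or strong, thus makes a complete spacetime whose maximal curvature is exactly
$\Lambda$.

Let us close with the meaning of the model. If (\ref{action}) is viewed as an
effective action, in the spirit of \cite{bs}, then $\Lambda$ is the Planck
curvature. The deformation is then invisible to all orders in $1/\Lambda$, since
the solution is exactly CGHS until the limit is reached. This has a price. The
action is not analytic, and $R$ is only Lipschitz across $\Sigma$. In the core
$\psi$ becomes a propagating field with a kinetic term of the wrong sign. It
causes no classical singularity, because it obeys a linear equation on a fixed
de Sitter space and cannot send signals out of the core. Our analysis is
classical, and it uses massless matter with $T_{\pm\pm}\ge0$. This inequality is
what makes $\Sigma$ spacelike, and it is violated by the flux that accompanies
Hawking radiation. Whether completeness and uniqueness survive the back reaction
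of that radiation remains an open question.

\end{document}
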